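\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the bounds on saddle connections]{A short proof of the bounds on saddle connections for flat spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flat sphere, Saddle connection, Self-intersection, Curvature gap, Delaunay triangulation}

\begin{document}

\begin{abstract}
Fu and Tahar bounded the number of saddle connections with at most $k$ self-intersections on a flat sphere with $n$ conical singularities and curvature gap $\delta>0$. We give a short proof of their theorem. The main step is to give each arc that crosses many Delaunay edges one of $n-2$ labels, in such a way that arcs with the same label must meet. The proof also lowers the exponent in the bound from order $n^{2}\sqrt{k}/\delta$ to order $n^{3/2}\sqrt{k}/\delta$.
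\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When finitely many Euclidean triangles are glued edge to edge into a topological sphere, the result is called a \textit{flat sphere}. Such a surface $X$ is locally Euclidean away from a finite set $\Lambda=\{M_1,\dots,M_n\}$ of \textit{conical singularities}. We write the cone angle at $M_i$ as $2\pi(1-\kappa_i)$. Following \cite{FT}, the \textit{curvature gap} of $X$ is
$$
\delta=\min_{I\subset\{1,\dots,n\}}\Big|1-\sum_{i\in I}\kappa_i\Big|.
$$

\begin{defn}
A \textit{saddle connection} is a unit speed geodesic $t:[0,T]\to X$ with $T>0$ and $t^{-1}(\Lambda)=\{0,T\}$, considered up to reversal. A \textit{self-intersection} of $t$ is a pair of times $0<u<v<T$ with $t(u)=t(v)$. If there is none, $t$ is \textit{simple}. We write $N(X,k)$ for the number of saddle connections having at most $k$ self-intersections.
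\end{defn}

The purpose of this paper is to give a short proof of the counting theorem of Fu and Tahar. The proof has three ingredients:
\begin{enumerate}
\item two simple arcs cannot cross three times in a row at nearly the same angle (Section~\ref{sec:curvature});
\item an arc that cannot be cut into two simple arcs has a \textit{rank} in $\{3,\dots,n\}$, and arcs of equal rank meet (Section~\ref{sec:tangled});
\item the angles at which disjoint chords of a disk cross a segment have total variation at most $\pi$ (Section~\ref{sec:disks}).
\end{enumerate}

\begin{thm}[{\cite[Theorem~1.2]{FT}}]\label{thm:FT}
Let $X$ be a flat sphere with $n$ conical singularities and curvature gap $\delta>0$. For every integer $k\ge0$,
$$
N(X,k)\le(3n-6)2^{s},\qquad s=\frac{20n(n-1)\sqrt{k}+20n}{\delta}.
$$
Moreover, $N(X,0)\le\frac{1}{(3n-7)!}\left(\frac{5n}{\delta}+3n-7\right)^{3n-6}+3n-6$.
\end{thm}

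The argument leads directly to the following bounds, in which the exponent depends more mildly on $n$.

\begin{thm}\label{thm:new}
Under the same hypotheses,
$$
N(X,k)\le(3n-6)2^{s'},\qquad s'=\frac{31(n-2)}{\delta}\left(\sqrt{2(n-2)k}+1\right).
$$
Moreover, $N(X,0)\le\left(\frac{1}{\delta}+3\right)^{3n-6}+3n-6$.
\end{thm}

Both theorems are proved in Section~\ref{sub:proofs}. Beyond elementary geometry and topology of surfaces, we use only the Gauss--Bonnet formula and the existence of a Delaunay triangulation.

\medskip

The only earlier proof of Theorem~\ref{thm:FT} that we know is the one in \cite{FT}, and we keep its plan: bound the number of crossings with a Delaunay triangulation, then encode saddle connections by their crossings. The two encodings in Section~\ref{sub:coding} come from that paper. So do two geometric ideas: neighbouring chords in a Delaunay disk diverge because of the curvature gap \cite[Lemma~4.4]{FT}, and a geodesic in an annulus splits into two simple arcs \cite[Lemma~5.7]{FT}. We prove the versions that we need. The simplifications are the following.

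\begin{itemize}
\item To produce quadratically many self-intersections, \cite{FT} describes geodesics in flat annuli, extracts a monogon from each long arc, studies arcs containing isotopic monogons, bounds the number of isotopy classes by a pants decomposition, and double counts subsets of $2n-2$ arcs. We look only at how an arc partitions $\Lambda$. The whole step becomes two short lemmas and the Cauchy--Schwarz inequality.
\item For simple saddle connections, \cite{FT} counts the chords that cross a triangle. This requires a dual tree, and a case analysis on the orientations of the chords and the order in which they are visited. We count along one edge, where the chords are linearly ordered, and we use angles between unoriented lines. One Gauss--Bonnet identity then covers every configuration.
\item Arcs with regular endpoints are treated in \cite{FT} by marking the endpoints, which changes the Delaunay triangulation. We keep one triangulation throughout, and apply the same lemma again with the arc and the edge exchanged.
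\end{itemize}

\medskip

Theorem~\ref{thm:FT} is used by Fu \cite{Fu1,Fu2} to bound counting functions uniformly on moduli spaces of convex flat spheres. There are also earlier qualitative obstructions to long simple geodesics. Extending a theorem of Protasov, Akopyan and Petrunin \cite{AP} showed that a convex surface with arbitrarily long simple closed geodesics is an isosceles tetrahedron. Itoh, Rouyer and V\^ilcu \cite{IRV} studied simple geodesic rays on polyhedra. Their Lemma~8 already applies the Gauss--Bonnet formula to a bigon formed by a simple geodesic and a transversal, as we do in Section~\ref{sub:three}.

\section{Curvature and crossing angles}\label{sec:curvature}

From now on, $X$ is an oriented flat sphere with $n$ conical singularities and curvature gap $\delta>0$.

\subsection{Curvature gap}

For $U\subset X$, put $\kappa(U)=\sum_{M_i\in U}\kappa_i$, so that $|1-\kappa(U)|\ge\delta$. We use two cases of the Gauss--Bonnet formula. First, $\kappa(X)=2$; as every $\kappa_i$ is less than $1$, this gives $n\ge3$. Second, if $U$ is a disk bounded by a geodesic bigon that avoids $\Lambda$, then $2\pi\kappa(U)$ is the sum of the two interior angles of $U$.

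The sums $\kappa_1+\dots+\kappa_j$ go from $0$ to $2$ and avoid $]1-\delta,1+\delta[$, so some $\kappa_i$ is at least $2\delta$. It is also at most $1-\delta$. Hence $\delta\le\frac13$, as observed in \cite[Lemma~2.2]{FT}. We set
\begin{equation}\label{eq:q}
q=\Big\lfloor\frac1\delta\Big\rfloor+2,\qquad\text{so that}\qquad q\le\frac1\delta+2\le\frac{5}{3\delta}.
\end{equation}

\subsection{Three consecutive crossings}\label{sub:three}

An \textit{arc} is the restriction of a saddle connection $t:[0,T]\to X$ to a subinterval of $]0,T[$. It is \textit{simple} if it is injective. We regard $t$ itself as an arc by removing its endpoints.

A geodesic is determined by one tangent vector, so distinct saddle connections are transverse wherever they meet in $X\setminus\Lambda$. Self-intersections are transverse too: equal velocities at times $u<v$ would make $t$ periodic, and opposite velocities would force $t'(\frac{u+v}{2})=0$. Thus our self-intersections are the transverse pairs counted in \cite{FT}. By compactness, crossings and self-intersections are finite in number.

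At a crossing of two arcs $a$ and $b$, the \textit{crossing angle} $\theta\in\,]0,\pi[$ is the counterclockwise angle from the tangent line of $a$ to the tangent line of $b$.

\begin{lem}\label{lem:three}
Let $a$ and $b$ be simple arcs of distinct saddle connections. Let $P_1,P_2,P_3$ be crossings of $a$ and $b$ that are consecutive along $a$, with crossing angles $\theta_1,\theta_2,\theta_3$. Then
$$
|\theta_1-\theta_2|+|\theta_2-\theta_3|\ge2\pi\delta.
$$
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (0,0) arc (0:180:0.7) arc (180:360:1.2) -- cycle;
\draw[thick] (0,0) arc (0:180:0.7) arc (180:360:1.2);
\draw (-0.8,0) -- (1.8,0) node[right] {$b$};
\node[above right] at (0,0) {$P_1$};
\node[above right] at (1,0) {$P_2$};
\node at (-0.2,-0.6) {$U_1$};
\node at (-1.4,0.65) {$a$};
\begin{scope}[xshift=4.6cm]
\fill[black!12] (0,0) arc (180:0:0.8) -- cycle;
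\fill[black!12] (1.6,0) arc (180:360:0.8) -- cycle;
\draw[thick] (0,0) arc (180:0:0.8) arc (180:360:0.8);
\draw (-0.6,0) -- (3.8,0) node[right] {$b$};
\node[below] at (0,0) {$P_1$};
\node[above right] at (1.6,0) {$P_2$};
\node[above] at (3.2,0) {$P_3$};
\node at (0.8,0.35) {$U_1$};
\node at (2.4,-0.35) {$U_2$};
\node at (0.05,0.75) {$a$};
\end{scope}
\end{tikzpicture}
\caption{The two cases of \eqref{eq:GB}, drawn up to homeomorphism.}\label{fig:bigons}
\end{figure}

\begin{proof}
For $i=1,2$, the portions of $a$ and $b$ between $P_i$ and $P_{i+1}$ form a Jordan curve $\gamma_i$. Let $U_i$ be the component of $X\setminus\gamma_i$ whose angle at $P_2$ is less than $\pi$ (see Figure~\ref{fig:bigons}). Its boundary passes from $a$ to $b$ at one corner and from $b$ to $a$ at the other. Modulo $\pi$, its angles are therefore $\theta_i$ and $\pi-\theta_{i+1}$, or $\pi-\theta_i$ and $\theta_{i+1}$. The Gauss--Bonnet formula gives
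\begin{equation}\label{eq:GB}
2\pi\kappa(U_i)=\pm(\theta_i-\theta_{i+1})+
\begin{cases}
2\pi&\text{if one angle of $U_i$ exceeds $\pi$,}\\
\pi&\text{if both angles are less than $\pi$.}
\end{cases}
\end{equation}
If the first case occurs for some $i$, then $|\theta_i-\theta_{i+1}|=2\pi|1-\kappa(U_i)|\ge2\pi\delta$ and we are done.

Otherwise, we claim that $U_1$ and $U_2$ are disjoint. Since both corners of $U_1$ are convex, a side of $U_1$ continued past a corner leaves $\overline{U_1}$. The continuations along $b$ never meet $\gamma_1$ again, and the continuation along $a$ past $P_2$ does not meet $\gamma_1$ before $P_3$. Hence $U_1$ misses $\gamma_2$, so it is contained in $U_2$ or disjoint from it. Near $P_2$, the two disks fill different sectors among the four cut out by the tangent lines of $a$ and $b$. This proves the claim. Adding the two identities \eqref{eq:GB}, we get
\[
|\theta_1-\theta_2|+|\theta_2-\theta_3|\ge2\pi|1-\kappa(U_1\cup U_2)|\ge2\pi\delta.\qedhere
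\]
\end{proof}

\section{Tangled arcs}\label{sec:tangled}

The curvature gap plays no role in this section.

\begin{defn}
An arc defined on a compact interval is \textit{tangled} if it is neither simple nor the concatenation of two simple arcs.
\end{defn}

\subsection{Faces of an arc}

The image of a compact arc $\sigma$ is a finite connected graph in the sphere. The components of its complement are thus open disks, which we call the \textit{faces} of $\sigma$.

\begin{lem}\label{lem:faces}
At least three faces of a tangled arc contain singularities.
\end{lem}

\begin{proof}
Let $\sigma$ be a compact arc such that at most two faces contain singularities. From each of these faces, remove a closed topological disk containing its singularities. What remains of $X$ is an open disk or annulus $A\subset X\setminus\Lambda$ containing $\sigma$. As $\pi_1(A)$ is cyclic, the developing map of $A$ into the plane is well defined up to powers of one orientation-preserving isometry $h$.

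If $h$ is a translation, possibly trivial, then directions are well defined on $A$. The direction of $\sigma$ is constant, so $\sigma$ has no transverse self-intersection and is simple.

If $h$ is a nontrivial rotation, the distance to its center defines a function $r$ on $A$. Since $\sigma$ develops onto a straight segment, $r(\sigma(u))^2$ is a monic quadratic polynomial in $u$. Cut $\sigma$ where $r$ is smallest. On each part $r$ is strictly monotone, so each part is simple.

In neither case is $\sigma$ tangled.
\end{proof}

\subsection{Rank of a tangled arc}

We define the \textit{rank} of a tangled arc as the least $j$ such that $M_1,\dots,M_j$ occupy three of its faces. By Lemma~\ref{lem:faces}, the rank exists and lies in $\{3,\dots,n\}$. For an arc of rank $j$, the points $M_1,\dots,M_{j-1}$ occupy exactly two faces, and $M_j$ lies in a third one.

\begin{lem}\label{lem:rank}
Two tangled arcs of the same rank meet.
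\end{lem}

\begin{proof}
Suppose that $\sigma$ and $\sigma'$ are disjoint and have rank $j$. Let $F$ be the face of $\sigma$ containing $\sigma'$, and let $F'$ be the face of $\sigma'$ containing $\sigma$. The set $X\setminus F$ consists of $\sigma$ and its other faces. It is connected and misses $\sigma'$, so it lies in $F'$. Thus $X=F\cup F'$, and by symmetry we may assume that $M_j\in F$. Since $\sigma$ has rank $j$, none of $M_1,\dots,M_{j-1}$ lies in $F$. So they all lie in $F'$, although they occupy two faces of $\sigma'$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:quadratic}
If a saddle connection with at most $k$ self-intersections has $m$ tangled arcs defined on pairwise disjoint intervals, then $m\le\sqrt{2(n-2)k}$.
\end{prop}

\begin{proof}
Let $m_j$ be the number of these arcs that have rank $j$. Each arc provides a self-intersection, and by Lemma~\ref{lem:rank} so does each pair of arcs of equal rank. These pairs of times are all different because the intervals are disjoint. By the Cauchy--Schwarz inequality,
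\[
k\ge\sum_{j=3}^{n}\left(m_j+\binom{m_j}{2}\right)\ge\frac12\sum_{j=3}^{n}m_j^2\ge\frac{m^2}{2(n-2)}.\qedhere
\]
\end{proof}

\section{Chords of immersed disks}\label{sec:disks}

\subsection{Arcs lying in a disk}

We say that an arc $a$ \textit{lies in a disk} if $a=f\circ\tilde a$, where $\tilde a$ is a straight segment in an open round disk $\mathcal D\subset\mathbb C$ and $f:\mathcal D\to X\setminus\Lambda$ is an orientation-preserving local isometry. The map $f$ need not be injective.

Let $a$ be a simple arc lying in a disk, and let $t:[0,T]\to X$ be a saddle connection not containing $a$. A \textit{crossing time} is a time $u$ with $t(u)\in a$. For such a time, draw the open chord $c_u$ of $\mathcal D$ through the corresponding point of $\tilde a$, in the direction that $f$ maps to $t'(u)$. Parametrize $c_u$ at unit speed so that it meets $\tilde a$ at time $u$. We call its interval of definition $J_u$ the \textit{window} of $u$. The geodesics $f\circ c_u$ and $t$ have the same tangent vector at time $u$, and $t$ is a maximal geodesic of $X\setminus\Lambda$. Therefore
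\begin{equation}\label{eq:window}
J_u\subset\,]0,T[\qquad\text{and}\qquad t=f\circ c_u\ \text{ on }J_u.
\end{equation}

\begin{lem}\label{lem:chords}
With $a$ and $t$ as above, let $I\subset J\subset\,]0,T[$ be intervals. Assume that $t$ is injective on $J$, and that $J$ contains the window of every crossing time in $I$. Then $I$ contains at most $q$ crossing times.

In particular, if $t$ is simple, it crosses $a$ at most $q$ times.
\end{lem}

\begin{proof}
The chords $c_u$ with $u\in I$ are pairwise disjoint. Indeed, if $c_u(v)=c_{u'}(v')$, then $t(v)=t(v')$ by \eqref{eq:window}, so $v=v'$. The two chords then have the same tangent vector at time $v$, so they coincide. As a chord crosses $\tilde a$ only once, $u=u'$.

Extend $\tilde a$ to a chord $[W,E]$ of $\mathcal D$. Let $\theta_1,\dots,\theta_N$ be the crossing angles of $a$ with $t|_I$, listed from $W$ to $E$. The points $W$ and $E$ cut $\partial\mathcal D$ into two circular arcs, and the $i$-th chord has one endpoint on each. Let $x_i$ and $y_i$ be the central angles measured counterclockwise from $E$ and from $W$, respectively, to the next endpoint of this chord. The angle between two crossing chords is the mean of the two arcs they intercept, so $\theta_i=\frac12(x_i+y_i)$.

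Since the chords are disjoint, $(x_i)$ and $(y_i)$ are monotone sequences. They range in two intervals of total length $2\pi$. Hence
$$
\sum_{i=1}^{N-1}|\theta_i-\theta_{i+1}|\le\frac{|x_1-x_N|+|y_1-y_N|}{2}\le\pi.
$$
This sum contains at least $\frac{N-2}{2}$ disjoint pairs of successive terms. By Lemma~\ref{lem:three}, applied with $b=t|_I$, each pair contributes at least $2\pi\delta$. Thus $N\le\frac1\delta+2$, that is, $N\le q$. For the last assertion, take $I=J=\,]0,T[$.
\end{proof}

\subsection{Crossings with a Delaunay edge}

We use the following classical result; see \cite[Section~2, Proposition~4]{BS} or \cite[Proposition~3.1]{Thu}. \textit{The surface $X$ has a triangulation with vertex set $\Lambda$ in which each face is the image of a Euclidean triangle inscribed in a round disk $\mathcal D$, under a continuous map $\overline{\mathcal D}\to X$ that restricts to a local isometry $\mathcal D\to X\setminus\Lambda$.} Sides or vertices of one triangle may be identified in $X$.

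We fix such a \textit{Delaunay triangulation} for the rest of the paper. Each of its edges is a simple saddle connection lying in a disk. By Euler's formula, there are $3n-6$ edges and $2n-4$ triangles.

\begin{prop}\label{prop:edge}
Let $e$ be an edge and let $t\ne e$ be a saddle connection.
\begin{enumerate}
\item If $t$ is simple, it crosses $e$ at most $q$ times.
\item In general, every simple arc of $t$ crosses $e$ at most $3q$ times.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is Lemma~\ref{lem:chords} with $a=e$.

For (2), let $u_1<\dots<u_N$ be the times at which the arc crosses $e$, and consider their windows for $a=e$. We may assume that $N>2q+1$. Suppose that $i>1$ and $u_1\in J_{u_i}$. By \eqref{eq:window}, the simple arc $t|_{[u_1,u_i]}$ then lies in a disk. The simple saddle connection $e$ crosses it $i$ times, so Lemma~\ref{lem:chords}, with the roles exchanged, gives $i\le q$. In the same way, $u_N\in J_{u_i}$ implies $N-i+1\le q$.

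Hence $J_{u_i}\subset[u_1,u_N]$ whenever $q<i\le N-q$. Lemma~\ref{lem:chords} now applies with $a=e$, $I=[u_{q+1},u_{N-q}]$ and $J=[u_1,u_N]$. It gives $N-2q\le q$.
\end{proof}

\section{Upper bounds}

\subsection{Bounding the number of crossings}

For a saddle connection $t$, let $L(t)$ be the number of times at which $t$ crosses an edge of the triangulation. Thus $L(t)=0$ exactly when $t$ is an edge.

\begin{prop}\label{prop:length}
If $t$ has at most $k$ self-intersections, then $L(t)\le s'$, where $s'$ is as in Theorem~\ref{thm:new}. If $t$ is simple, then $L(t)\le\frac{5n}{\delta}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:edge}(2), a simple arc of $t$ has at most $l=3q(3n-6)$ crossings with the edges. By \eqref{eq:q}, we have $2l+1\le\frac{31(n-2)}{\delta}$. Among the crossing times of $t$, form $m=\lfloor\frac{L(t)}{2l+1}\rfloor$ disjoint blocks of $2l+1$ consecutive times. Two simple arcs carry at most $2l$ crossings, so each block spans a tangled arc. Proposition~\ref{prop:quadratic} yields
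$$
L(t)<(2l+1)(m+1)\le\frac{31(n-2)}{\delta}\left(\sqrt{2(n-2)k}+1\right)=s'.
$$
If $t$ is simple, Proposition~\ref{prop:edge}(1) and \eqref{eq:q} give $L(t)\le(3n-6)q\le\frac{5n}{\delta}$.
\end{proof}

\subsection{Encoding saddle connections}\label{sub:coding}

The next lemma contains the two encodings used in \cite[Section~5]{FT}. The second one is a form of Kneser's normal coordinates \cite{Kne}.

\begin{lem}\label{lem:coding}
\leavevmode
\begin{enumerate}
\item For every $R\ge0$, at most $(3n-6)2^{R}$ saddle connections satisfy $L(t)\le R$.
\item A simple saddle connection that is not an edge is determined by the number of times it crosses each edge.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An oriented saddle connection with $L(t)=j\ge1$ starts in one of the $6n-12$ corners of the triangles and crosses the opposite side. It then leaves each of the next $j-1$ triangles by the left or the right side. In the last triangle, it ends at the vertex opposite its side of entry. This \textit{itinerary} determines $t$: once the triangles are unfolded in the plane, $t$ is the straight segment between two known vertices. Each saddle connection has two orientations, so at most $(3n-6)2^{j-1}$ of them have $L(t)=j$. Now sum over $1\le j\le R$ and add the $3n-6$ edges.

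(2) In each triangle, taken before gluing, $t$ traces segments that are disjoint away from the vertices. Each segment joins two sides, or joins a vertex to the opposite side. Let $z_1,z_2,z_3$ be the numbers of crossings on the three sides. If no segment issues from a vertex, then $\frac12(z_1+z_2-z_3)$ segments join sides $1$ and $2$, and likewise for the other pairs; in particular, the $z_i$ satisfy the triangle inequalities. Suppose instead that $d\ge1$ segments issue from a vertex, say the one opposite side $1$. Then every other segment joins side $1$ to side $2$ or to side $3$, and $z_1=z_2+z_3+d$.

So the $z_i$ tell which case occurs and how many segments of each kind there are. Disjointness then dictates how the crossings, ordered along the sides, are joined. Following the segments from a vertex, we recover the itinerary of $t$ up to reversal.
\end{proof}

\subsection{Proofs of the theorems}\label{sub:proofs}

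\begin{proof}[Proof of Theorem~\ref{thm:new}]
The first bound follows from Proposition~\ref{prop:length} and Lemma~\ref{lem:coding}(1). By Proposition~\ref{prop:edge}(1) and Lemma~\ref{lem:coding}(2), a simple saddle connection is an edge or is determined by an element of $\{0,\dots,q\}^{3n-6}$. Since $q+1\le\frac1\delta+3$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FT}]
It remains to compare constants. Let $k\ge1$. We have $\sqrt{2(n-2)}\le\frac n2$ because $(n-4)^2\ge0$, and $16(n^2-4)\le20n(n-1)$ because $n^2-5n+16>0$. Therefore
$$
s'\le\frac{31(n-2)}{\delta}\cdot\frac{n+2}{2}\sqrt k\le\frac{16(n^2-4)\sqrt k}{\delta}\le s,
$$
and the first bound follows from Theorem~\ref{thm:new}. For $k=0$, it follows from Lemma~\ref{lem:coding}(1), since Proposition~\ref{prop:length} gives $L(t)\le\frac{5n}{\delta}\le s$.

Finally, \eqref{eq:q} gives
$$
\frac1\delta+3\le\frac{5}{3\delta}+1\le\frac{1}{3n-7}\left(\frac{5n}{\delta}+3n-7\right).
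$$
Raise this to the power $3n-6$ and use $(3n-7)^{3n-6}\ge(3n-7)!$. The second bound of Theorem~\ref{thm:new} then implies the second bound of Theorem~\ref{thm:FT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
A. Akopyan, A. Petrunin.
\newblock {\em Long geodesics on convex surfaces}.
\newblock arXiv:1702.05172, 2017.

\bibitem{BS}
A. I. Bobenko, B. A. Springborn.
\newblock {\em A discrete Laplace--Beltrami operator for simplicial surfaces}.
\newblock Discrete and Computational Geometry, Volume 38, 740--756, 2007. Numbering as in arXiv:math/0503219.

\bibitem{Fu1}
K. Fu.
\newblock {\em Uniform length estimates for trajectories on flat cone surfaces}.
\newblock arXiv:2409.14188, 2024.

\bibitem{Fu2}
K. Fu.
\newblock {\em Siegel--Veech measures of convex flat cone spheres}.
\newblock arXiv:2504.14731, 2025.

\bibitem{FT}
K. Fu, G. Tahar.
\newblock {\em Bounds on saddle connections for flat spheres}.
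\newblock arXiv:2308.08940, 2023. Numbering as in the version current in December 2026.

\bibitem{IRV}
J. Itoh, J. Rouyer, C. V\^ilcu.
\newblock {\em Polyhedra with simple dense geodesics}.
\newblock arXiv:1704.05011, 2017.

\bibitem{Kne}
H. Kneser.
\newblock {\em Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten}.
\newblock Jahresbericht der Deutschen Mathematiker-Vereinigung, Volume 38, 248--260, 1929.

\bibitem{Thu}
W. Thurston.
\newblock {\em Shapes of polyhedra and triangulations of the sphere}.
\newblock Geometry and Topology Monographs, Volume 1, 511--549, 1998.

\end{thebibliography}
\end{document}
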